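\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Graph-different permutations under a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two orderings of the vertices of a graph are graph-different if at some position they hold adjacent vertices. For a bipartite graph, a family of pairwise graph-different orderings is no larger than a binomial coefficient. Golowich, Kim and Zhou proved that this bound has the right exponent for all balanced bipartite graphs on $n$ vertices with minimum degree $n/2-o(n)$.

We determine the worst-case exponent for all linear minimum degrees and all proportions of the two classes. In the balanced case the binomial bound keeps its exponent down to degree $n/4$, and no further. We also show that it has the right exponent for every regular bipartite graph of unbounded degree, and that it is attained up to a factor $1-o(1)$ by random bipartite graphs of logarithmic degree. The conjecture of K\"orner and Malvenuto for the path remains open.
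\end{abstract}

\section{Introduction}
A \emph{permutation} of an $n$-vertex graph $G$ is a sequence $\pi=(\pi_1,\ldots,\pi_n)$ listing each vertex once. Two permutations $\pi,\sigma$ are \emph{$G$-different} if $\{\pi_i,\sigma_i\}\in E(G)$ for some $i$. Let $F(G)$ be the largest size of a family of pairwise $G$-different permutations~\cite{KMS}.

Throughout, $G$ is bipartite with classes $U$ and $V$ of sizes $a$ and $b$, where $a+b=n$. Two $G$-different permutations cannot have the vertices of $U$ in the same set of positions, so
\begin{equation}\label{eq:parity}
F(G)\le\binom{n}{a}.
\end{equation}
We ask how much of this bound can be guaranteed from the degrees of $G$ alone. Previous work has concentrated on the two ends of the range.
\begin{enumerate}
\item \emph{Paths.} K\"orner and Malvenuto~\cite{KM} conjectured that \eqref{eq:parity} is an equality for the path. Even the exponent is unknown; a lower bound of about $1.8155^n$ is given in~\cite{BCF}.
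\item \emph{Almost complete bipartite graphs.} Golowich, Kim and Zhou~\cite{GKZ} proved that $F(G)=2^{n-o(n)}$ whenever $a=b$ and the minimum degree is $n/2-o(n)$. They also gave particular graphs of maximum degree $O(\log n)$ with this property.
\end{enumerate}
To our knowledge, the worst-case exponent was not known for any smaller linear minimum degree.

We determine it in all cases. Logarithms are natural, $h$ is the binary entropy function, and
\[
\Phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y .
\]
Let $F_{\min}$ be the minimum of $F(G)$ over the graphs in which every vertex of $U$ has degree at least $d_U$ and every vertex of $V$ has degree at least $d_V$. For parameters of order $n$ with $d_U/b+d_V/a\le1$, we prove that
\begin{equation}\label{eq:main}
\log F_{\min}=\Phi(a-d_V,d_U)+\Phi(d_V,b-d_U)+o(n).
\end{equation}
When $d_U/b+d_V/a\ge1$ we obtain $\Phi(a,b)+o(n)$, which is the exponent of~\eqref{eq:parity}. In particular, for $a=b$ and minimum degree $\delta n$,
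\begin{equation}\label{eq:balanced}
\frac1n\log F_{\min}\longrightarrow
\begin{cases} h(2\delta), & 0<\delta\le 1/4,\\ \log 2, & 1/4\le\delta\le 1/2.\end{cases}
\end{equation}
For regular graphs no density is needed. Every $\Delta$-regular bipartite graph satisfies
\begin{equation}\label{eq:regular}
F(G)\ge 2^n\,(e^4\Delta)^{-n/(4\Delta)} ,
\end{equation}
so $F(G)=2^{n-o(n)}$ as soon as $\Delta\to\infty$. These results do not settle the conjecture for the path, nor do they improve the known bound for it.

The lower bounds come from a family of permutations indexed by the integer points of a transversal polymatroid. We count these points by combining Bregman's inequality with a change of measure. The converse is the usual fractional coloring argument, and it leads to the same single optimization problem.

We write $N(x)$ for the neighborhood of a vertex $x$ and $G[W]$ for the subgraph induced by $W$. We put
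\[
g(\lambda)=\Phi(1,\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda .
\]
The function $g$ is strictly concave, and $\Phi(x,y)=x\,g(y/x)$. Thus $\Phi$ is concave and homogeneous, and hence superadditive.

\section{Preview Examples}\label{sec:examples}
Let $G=K_{a,b}$ and fix an order on $U$. A pattern of positions for $U$ is described by the numbers $k_u$ of vertices of $V$ in the gap just before each $u$. Any $k$ with $\sum_u k_u\le b$ can occur. At the first position where two patterns disagree, one has a vertex $u\in U$ and the other has a vertex of $V$. Hence \eqref{eq:parity} is an equality.

This argument only needs the gap before $u$ to be filled with neighbors of $u$. It does not matter which neighbors are used, and the choice may depend on all of $k$. We may therefore fill the gaps afterwards, by solving a matching problem. This is what allows us to treat graphs that contain no large complete bipartite subgraph. For the $d$-dimensional cube, with $n=2^d$, \eqref{eq:regular} gives
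\[
\log F(Q_d)=n\log 2-O\!\left(\frac{n\log d}{d}\right).
\]

Now let $G$ be the disjoint union of $K_{d,m-d}$ and $K_{m-d,d}$, where $n=2m$ and $d\le m/2$. It has a balanced bipartition and minimum degree $d$. Exchanging the classes of one component gives another bipartition, with a class of size $2d$. Then \eqref{eq:parity} yields $F(G)\le\binom{n}{2d}$. According to \eqref{eq:balanced}, no balanced graph with the same minimum degree has a smaller exponent.

The path shows the limits of the construction. There the number of gap vectors that can be filled is a Fibonacci number (see Proposition~\ref{prop:oh} below), and grows only like $1.618^n$.

\section{Achievability bounds}
Call $k\in\mathbb{Z}_{\ge0}^U$ \emph{feasible} if there are pairwise disjoint sets $S_u\subseteq N(u)$ with $|S_u|=k_u$. By Hall's theorem this means that $\sum_{u\in S}k_u\le|\bigcup_{u\in S}N(u)|$ for all $S\subseteq U$. Let $L(G)$ be the number of feasible vectors.

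\begin{proposition}\label{prop:load}
$F(G)\ge L(G)$.
\end{proposition}
\begin{IEEEproof}
Number the vertices of $U$ as $1,\ldots,a$. For each feasible $k$ fix sets $S_u$ as above. Form the permutation that lists
\[
S_1,\ 1,\ S_2,\ 2,\ \ldots,\ S_a,\ a,
\]
followed by the unused vertices of $V$. Each set is listed in any order.

Let $k\ne k'$ be feasible and let $u$ be the first index at which they differ, say $k_u<k'_u$. Consider position $\sum_{t\le u}(k_t+1)$. The permutation of $k$ has $u$ there. The permutation of $k'$ has the $(k_u+1)$-th element of $S'_u$, which is a neighbor of $u$.
\end{IEEEproof}

To estimate $L(G)$ we use a fractional version of the matching problem. An \emph{assignment} is a nonnegative weight function $w$, supported on the edges, with $\sum_u w_{uv}=1$ for every $v\in V$. Its \emph{loads} and its \emph{value} are
\[
\lambda_u=\sum_v w_{uv},\qquad \Psi(w)=\sum_{u\in U}g(\lambda_u).
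\]
The loads sum to $b$. For a positive integer $K$, we say that $w$ is \emph{$K$-spread} if
\[
w_{uv}\le\frac{\min\{1,\lambda_u\}}{K}\qquad\text{for all }u,v.
\]

\begin{theorem}\label{thm:ach}
If $w$ is a $K$-spread assignment on $G$, then
\[
\log F(G)\ge\log L(G)\ge\Psi(w)-\frac bK\Big(2+\frac12\log K\Big).
\]
\end{theorem}
\begin{IEEEproof}
Vertices of load zero contribute nothing to $\Psi(w)$. We set $k_u=0$ for them and leave them out of all sums and products. Put $p_{uv}=w_{uv}/\lambda_u$ and
\[
Q(x)=\prod_{v\in V}\Big(\sum_u p_{uv}x_u\Big)=\sum_k c_k\prod_u x_u^{k_u}.
\]
If $c_k>0$, then $k$ is feasible and $\sum_uk_u=b$. Let the $\xi_u$ be independent exponential random variables of mean one. We bound $\E Q(\xi)$ from both sides.

First we bound it from above. Since $\E\xi_u^j=j!$,
\[
\E Q(\xi)=\sum_k c_k\prod_u k_u!=\sum_{k:\,c_k>0}\per P_k,
\]
where $P_k$ is the $b\times b$ matrix having $k_u$ copies of the row $(p_{uv})_{v\in V}$ for each $u$.

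Every row is a probability vector with entries at most $1/K$. Such vectors form a polytope whose vertices are the uniform distributions on $K$-element sets. The permanent is linear in each row, so its maximum is attained when all rows are vertices of this polytope; see~\cite{Soules} for extensions of this kind. Bregman's inequality~\cite{Bregman} states that a square $0/1$ matrix with row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Using $K!\le e\sqrt K(K/e)^K$, we get
\[
\per P_k\le K^{-b}(K!)^{b/K}\le e^{-b}\big(e\sqrt K\big)^{b/K}.
\]
Consequently,
\begin{equation}\label{eq:upperQ}
\log\E Q(\xi)\le\log L(G)-b+\frac bK\Big(1+\frac12\log K\Big).
\end{equation}

Next we bound it from below. In the integral $\int Q(x)e^{-\sum_ux_u}dx$ substitute $x_u=(1+\lambda_u)\xi_u$. With $\rho_u=1+1/\lambda_u$, this shows that $\E Q(\xi)$ equals
\[
\prod_u(1+\lambda_u)\cdot\E\Big[e^{-\sum_u\lambda_u\xi_u}\prod_v\sum_uw_{uv}\rho_u\xi_u\Big].
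\]
By Jensen's inequality,
\begin{align}
\log\E Q(\xi)\ge{}&\sum_u\log(1+\lambda_u)-b\nonumber\\
&+\sum_v\E\log\sum_uw_{uv}\rho_u\xi_u.\label{eq:jensen}
\end{align}
We claim that every probability vector $q$ with entries at most $1/K$ satisfies
\begin{equation}\label{eq:claim}
\E\log\sum_uq_u\rho_u\xi_u\ge\sum_uq_u\log\rho_u-\frac1K.
\end{equation}
The left side is concave in $q$ and the right side is affine. It is therefore enough to take $q$ uniform on a $K$-element set $S$. With $T=\sum_{u\in S}\xi_u$, concavity of the logarithm gives
\[
\log\Big(\frac1K\sum_{u\in S}\rho_u\xi_u\Big)\ge\log\frac TK+\sum_{u\in S}\frac{\xi_u}{T}\log\rho_u .
\]
By symmetry $\E[\xi_u/T]=1/K$. Moreover, $T$ has the gamma distribution of shape $K$, so
\[
\E\log T=\Gamma'(K)/\Gamma(K)\ge\log K-1/K .
\]
This proves~\eqref{eq:claim}.

Apply \eqref{eq:claim} to $q_u=w_{uv}$ for each $v$ and substitute in~\eqref{eq:jensen}. Since $\log(1+\lambda_u)+\lambda_u\log\rho_u=g(\lambda_u)$, we find
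\[
\log\E Q(\xi)\ge\Psi(w)-b-\frac bK.
\]
Together with \eqref{eq:upperQ} and Proposition~\ref{prop:load}, this gives the theorem.
\end{IEEEproof}

\begin{corollary}\label{cor:biregular}
Suppose that all vertices of $U$ have degree $\Delta_U$, all vertices of $V$ have degree $\Delta_V$, and $K=\min\{\Delta_U,\Delta_V\}\ge1$. Then
\[
\Phi(a,b)-\frac bK\Big(2+\frac12\log K\Big)\le\log F(G)\le\Phi(a,b).
\]
In particular, \eqref{eq:regular} holds.
\end{corollary}
\begin{IEEEproof}
Give every edge the weight $1/\Delta_V$. All loads equal $\Delta_U/\Delta_V=b/a$, so the assignment is $K$-spread and has value $a\,g(b/a)=\Phi(a,b)$. The upper bound follows from~\eqref{eq:parity}.
\end{IEEEproof}

\section{Converse bound}
Call an assignment \emph{stable} if all loads are positive and each $v\in V$ gives weight only to its neighbors of least load.

\begin{theorem}\label{thm:conv}
If $w$ is a stable assignment on $G$, then
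\[
\log F(G)\le\Psi(w).
\]
\end{theorem}
\begin{remark}
If $G$ has no isolated vertices, then any assignment of maximum value is stable, because $g'$ is strictly decreasing and $g'(0^+)=\infty$. Thus Theorems~\ref{thm:ach} and~\ref{thm:conv} optimize the same function, with and without the spread condition. The unrestricted maximum is $n$ times the graph entropy of $G$ under the uniform distribution, which K\"orner and Marton~\cite{KMarton} computed for bipartite graphs. The proof below is the standard fractional coloring argument, applied to their solution.
\end{remark}
\begin{IEEEproof}
For $v\in V$ let $\mu_v=\min_{u\in N(v)}\lambda_u$. Choose $\theta$ uniformly in $(0,1)$ and put
\[
I=\Big\{u\in U:\theta<\tfrac1{1+\lambda_u}\Big\}\cup\Big\{v\in V:\theta>\tfrac1{1+\mu_v}\Big\}.
\]
This set is independent, since $\lambda_u\ge\mu_v$ whenever $u$ and $v$ are adjacent.

Let $I_1,\ldots,I_n$ be independent copies of $I$. At most one member $\pi$ of a pairwise $G$-different family can satisfy $\pi_i\in I_i$ for all $i$. Every permutation does so with the same probability $\prod_{x\in U\cup V}\Pr[x\in I]$. Hence
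\[
\log F(G)\le\sum_u\log(1+\lambda_u)+\sum_v\log\Big(1+\frac1{\mu_v}\Big).
\]
By stability, $\mu_v=\lambda_u$ whenever $w_{uv}>0$. The last sum is therefore
\[
\sum_{u,v}w_{uv}\log\Big(1+\frac1{\lambda_u}\Big)=\sum_u\lambda_u\log\Big(1+\frac1{\lambda_u}\Big),
\]
and the total is $\Psi(w)$.
\end{IEEEproof}

\section{Classes of graphs}
We now solve the minimum degree problem, and then turn to graphs for which $L(G)$ can be estimated more precisely.

\subsection{Prescribed minimum degrees}
\begin{theorem}\label{thm:degree}
Fix $\gamma>0$, and let $\gamma n\le d_U\le b$ and $\gamma n\le d_V\le a$ be integers. Put $s=d_U/b+d_V/a$. Up to an error $O(\sqrt n\log n)$, with a constant depending only on $\gamma$,
\[
\log F_{\min}=
\begin{cases}
\Phi(a-d_V,d_U)+\Phi(d_V,b-d_U), & s\le1,\\
\Phi(a,b), & s\ge1.
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
We begin with the upper bound. For $s\ge1$ it is~\eqref{eq:parity}. For $s\le1$, split $U=U_1\cup U_2$ and $V=V_1\cup V_2$ with $|U_2|=d_V$ and $|V_1|=d_U$. Take all edges between $U$ and $V$ except those between $U_1$ and $V_2$. This graph has the required degrees.

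Let each vertex of $V_i$ spread its weight uniformly over $U_i$. The loads are $d_U/(a-d_V)$ on $U_1$ and $(b-d_U)/d_V$ on $U_2$. The first is at most the second because $s\le1$. So the assignment is stable, and Theorem~\ref{thm:conv} gives the bound.

For the lower bound we allow $d_U$ and $d_V$ to be real. If $s>1$, we divide both by $s\le2$. This only weakens the degree conditions, and at $s=1$ the two expressions in the theorem agree by homogeneity of $\Phi$. We may thus assume $s\le1$. Let $G$ have the required degrees, let $n$ be large, and put
\[
J=\lfloor\sqrt n\rfloor,\qquad x=d_U-\frac{Jb}{a},\qquad y=d_V-J.
\]
Since $d_V\ge J$, there are assignments with all weights at most $1/J$. Among them choose one, $w$, of maximum value. We claim that all its loads are at least $x/a$ and that
\begin{equation}\label{eq:value}
\Psi(w)\ge\Phi(a-y,x)+\Phi(y,b-x).
\end{equation}

If all loads are equal, they equal $b/a\ge x/a$ and $\Psi(w)=\Phi(a,b)$. The claim then follows from superadditivity.

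Otherwise, consider any partition of $U$ into nonempty sets $S$ and $T$ such that every load in $S$ is smaller than every load in $T$. Let $Y$ be the set of vertices of $V$ that give positive weight to $T$. It is nonempty. Every edge between $S$ and $Y$ has weight exactly $1/J$, since otherwise we could move a little weight from $T$ to $S$ and increase $\Psi$. This has two consequences.
\begin{enumerate}
\item A vertex of $Y$ has at most $J$ neighbors in $S$. Hence $|T|\ge y$ and $|S|\le a-y$.
\item A vertex of least load lies in $S$ and has load at most $b/a$, so it has at most $Jb/a$ neighbors in $Y$. Hence $|V\setminus Y|\ge x$. The vertices of $V\setminus Y$ give all their weight to $S$, so the total load is at least $x$ on $S$ and at most $b-x$ on $T$.
\end{enumerate}
Apply this first with $S$ the set of vertices of least load, and then with $T$ the set of vertices of greatest load. We get
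\[
\frac{x}{a-y}\le\lambda_u\le\frac{b-x}{y}\qquad\text{for all }u\in U.
\]
In particular $\lambda_u\ge x/a$. On this interval $g$ lies above its chord. The $a$ loads sum to $b$, and so does a total mass $a-y$ at the left endpoint together with a mass $y$ at the right endpoint. Summing the chord therefore gives
\[
\Psi(w)\ge(a-y)\,g\Big(\frac{x}{a-y}\Big)+y\,g\Big(\frac{b-x}{y}\Big),
\]
which is~\eqref{eq:value}.

By the claim, $w$ is $K$-spread with $K=\lfloor J\min\{1,x/a\}\rfloor$, which is of order $\sqrt n$. Theorem~\ref{thm:ach} now gives
\[
\log F(G)\ge\Phi(a-y,x)+\Phi(y,b-x)-O(\sqrt n\log n).
\]
Since $s\le1$, we have $a-d_V\ge ad_U/b$ and $b-d_U\ge bd_V/a$. All four arguments of $\Phi$ are thus of order $n$, and the partial derivatives of $\Phi$ are bounded there. Replacing $x,y$ by $d_U,d_V$ costs $O(\sqrt n)$.
\end{IEEEproof}

Taking $a=b=n/2$ and $d_U=d_V=\lceil\delta n\rceil$ gives~\eqref{eq:balanced}.

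\subsection{Attaining the binomial bound}
Call $W\subseteq U\cup V$ \emph{matchable} if $G[W]$ has a perfect matching. The empty set is matchable. For the remaining results we use the following known identity, which comes from Oh's bijection~\cite{Oh} between lattice points and bases of transversal matroids; see also~\cite{OT}.

\begin{proposition}[\cite{Oh,OT}]\label{prop:oh}
For every bipartite graph $G$, the number $L(G)$ of feasible vectors equals the number of matchable sets.
\end{proposition}

For $a=b=m$, there are $\sum_t\binom mt^2=\binom nm$ sets $W$ with $|W\cap U|=|W\cap V|$. We call them \emph{balanced}. By Propositions~\ref{prop:load} and~\ref{prop:oh}, the ratio $F(G)/\binom nm$ is at least the fraction of balanced sets that are matchable.

\begin{proposition}
Let $a=b=m\to\infty$. Then
\[
F(G)=(1-o(1))\binom{n}{m}
\]
holds in each of the following cases:
\begin{enumerate}
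\item for every $G$ of minimum degree at least $(1/2+\eta)m$, where $\eta>0$ is fixed;
\item with probability tending to one, for the random bipartite graph with edge probability $p$, where $mp/2-\log m\to\infty$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For the first case, choose $W$ by independent fair coins. By Hoeffding's inequality, except with probability at most $(n+1)e^{-\eta^2m/8}$, every vertex has at least $(1/4+\eta/4)m$ neighbors in $W$ and $|W\cap U|\le(1/2+\eta/2)m$. The set $W$ is balanced with probability at least $1/(n+1)$, so these properties hold for all but a vanishing fraction of balanced sets. For such a set, the minimum degree of $G[W]$ is at least half the size of a class. Hall's theorem gives a perfect matching.

For the second case, all but a vanishing fraction of balanced sets have classes of size $t$ with $|t-m/2|\le m^{2/3}$. Uniformly in this range, $tp-\log t\to\infty$. By the theorem of Erd\H{o}s and R\'enyi~\cite{ER}, a random bipartite graph with classes of size $t$ and such a $p$ has a perfect matching with probability tending to one. The expected fraction of balanced sets that are not matchable thus tends to zero, and Markov's inequality concludes the proof.
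\end{IEEEproof}

\subsection{Bounded degree}
For fixed $\Delta$, the loss in \eqref{eq:regular} is of order $(\log\Delta)/\Delta$ per vertex. Suitable graphs have a much smaller loss.

\begin{proposition}
There is a constant $c>0$ such that, for all large $\Delta$ and all even $n\ge n_0(\Delta)$, some balanced bipartite graph $G$ of maximum degree at most $\Delta$ has
\[
F(G)\ge\big(2-e^{-c\Delta}\big)^n .
\]
\end{proposition}
\begin{IEEEproof}
Let $n=2m$, $t=\lfloor m/2\rfloor$ and $\varepsilon=e^{-\Delta/40}$. Take a random bipartite graph with edge probability $p=\Delta/(2m)$, so that $pt\ge\Delta/5$. Call a balanced set with classes of size $t$ \emph{good} if it contains a matching with at least $(1-\varepsilon)t$ edges.

If such a set is not good, K\"onig's theorem gives subsets of its two classes, of total size more than $(1+\varepsilon)t$, with no edge between them. By shrinking them we may assume that their sizes are $j$ and $t-j$, where $\varepsilon t\le j\le t/2$. The probability of this is at most
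\[
2\sum_{\varepsilon t\le j\le t/2}\binom tj^2e^{-pj(t-j)}\le2\sum_{j\ge\varepsilon t}\big(e^{2-\Delta/20}\big)^j ,
\]
which tends to zero as $m\to\infty$ when $\Delta$ is large. So with probability tending to one, at least half of these sets are good.

By the Chernoff bound, the expected number of edges that meet a vertex of degree greater than $\Delta$ is at most $m\Delta(e/4)^{\Delta/2}$. For large $\Delta$ this is at most $\varepsilon m/3$. Hence there is an outcome in which half of the sets are good and there are at most $\varepsilon m$ such edges. Delete these edges and call the result $G$.

Every good set becomes matchable in $G$ after the removal of at most $2\varepsilon t+2\varepsilon m\le2\varepsilon n$ vertices. A given matchable set arises in this way from at most $e^{nh(2\varepsilon)}$ good sets. Therefore
\[
F(G)\ge L(G)\ge\frac12\binom mt^2e^{-nh(2\varepsilon)} .
\]
Since $\binom mt^2\ge2^n/(m+1)^2$ and $h(2\varepsilon)\le e^{-\Delta/50}$ for large $\Delta$, the claim follows.
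\end{IEEEproof}

We do not know whether $F(G)=2^{n-o(n)}$ can hold for a sequence of bipartite graphs of bounded degree. The conjecture of~\cite{KM} would imply that it does.

\end{document}
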